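\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\hb}{\mathrm{hb}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\operatorname{Spec}}
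\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Gr}{\mathcal{G}\mathfrak{r}}
\newcommand{\Fl}{\mathcal{F}l}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\xs}{\xrightarrow{\ \sim\ }}

\begin{document}
\title[The center of the hybrid quantum category $\sO$]{The center of the hybrid quantum category $\sO$\\ via an injective hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Situ proved that the center of the category $\sO$ of a hybrid quantum group at a root of unity $\zeta$ is the completed cohomology of the $\zeta$-fixed locus in the affine Grassmannian.
We give a short proof, which treats all blocks at once.
Like the original one, it starts from the known deformed isomorphism.
We identify the deformed center with the endomorphism ring of a single injective module, and deduce that the center commutes with specialization.
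\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and notations}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Main results}
Fix a simply connected semisimple group $G$ over $\C$, and a root of unity $\zeta$ whose order $l$ is odd and satisfies the conditions of \S\ref{ss:root}.
Gaitsgory's \emph{hybrid} (or \emph{mixed}) quantum group $U^\hb_\zeta$ has divided powers in its positive half and none in its negative half \cite{Gai}.
Bezrukavnikov, Boixeda Alvarez, Shan and Vasserot \cite{BBASV} found a map from the cohomology of a fixed locus in the affine Grassmannian to the center of its category $\sO$.
Situ \cite{Situ2} proved that this map is bijective after completion.
The purpose of this paper is to give a simpler proof of that theorem.

\subsubsection{Center of the category $\sO$}
Write $\Gr$ for the affine Grassmannian of the Langlands dual group $\check G$, and $\Gr^\zeta$ for the locus fixed by loop rotation through $\zeta$.
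One finite set $\Xi$ indexes both a decomposition of $\Gr^\zeta$ into partial affine flag varieties and a decomposition of $\sO$ into blocks:
\[
\Gr^\zeta=\bigsqcup_{[\omega]\in\Xi}\Fl^\omega,\qquad \sO=\bigoplus_{[\omega]\in\Xi}\sO^{[\omega]}.
\]
Let $\overline{\bb}$ be the map of \cite{BBASV}, extended to the completed cohomology as in \cite{Situ1}; see \S\ref{ss:b}.
The following is \cite[Theorem A]{Situ2}.

\begin{thmx}[Theorem \ref{thm:main}]\label{thmA}
The algebra homomorphism
\[
\overline{\bb}:H^\bullet(\Gr^\zeta)^\wedge\longrightarrow Z(\sO)
\]
is an isomorphism.
It is the product over $[\omega]\in\Xi$ of isomorphisms $H^\bullet(\Fl^\omega)^\wedge\xs Z(\sO^{[\omega]})$.
\end{thmx}

\subsubsection{Specialization of the center}
The category $\sO$ has a deformation $\sO_S$ over a power series ring $S$ with maximal ideal $\m$.
The earlier paper \cite{Situ1} identifies $Z(\sO_S)$ with the completed equivariant cohomology of $\Gr^\zeta$, and $\overline\bb$ is obtained from this identification by reduction modulo $\m$.
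As both \cite{Situ1} and \cite{Situ2} point out, Theorem \ref{thmA} does not follow formally, because the center of a category need not commute with base change.

The proof in \cite{Situ2} therefore computes $Z(\sO)$ anew, in three stages.
The Steinberg block is shown to be equivalent to equivariant coherent sheaves on the Springer resolution, and its center is found using the equivalences of \cite{ABG,MR} and Ginzburg's description of $H^\bullet(\Gr)$ \cite{Gin}.
The principal block is then reached by translating a system of truncated projective modules.
The other blocks are reached by computing traces of translation functors.

We replace all three stages by a direct proof of base change.

\begin{thmx}[Theorems \ref{thm:end} and \ref{thm:spec}]\label{thmB}
There is an injective object $J$ of the ind-completion of $\sO_S$ such that $Z(\sO_S)\xs\End(J)$.
Consequently, specialization is an isomorphism
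\[
Z(\sO_S)/\m Z(\sO_S)\xs Z(\sO).
\]
\end{thmx}

No result of \cite{Situ2} is used.
Apart from textbook material, the proof of Theorem \ref{thmB} relies on the quantum coadjoint action of De Concini, Kac and Procesi (Theorem \ref{thm:DCKP}) and on the semisimplicity of $\sO_S$ over the fraction field of $S$ (Theorem \ref{thm:Situ}(1)).
The deformed isomorphism of \cite{Situ1} enters only in passing from Theorem \ref{thmB} to Theorem \ref{thmA}.
All three inputs are also used in \cite{Situ2}.
The equivalence for the Steinberg block has its own interest, and we do not reprove it.

\subsection{Main steps of proof}
Our model is Soergel's theorem \cite{Soe} that the center of a block of the BGG category $\sO$ is the endomorphism ring of its antidominant projective module; see \cite{Fie} for deformed versions.
That module is also the injective hull of every Verma module in the block.
The hybrid category $\sO$ has no antidominant weight, but injective hulls still make sense.

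\subsubsection{The module $J$}
Let $f=\prod_i F_i^l$.
We show that every nonzero submodule of a Verma module $M(\lambda)$ contains $f^kM(\lambda)$ for some $k$.
The reason is that $f\neq0$ defines the dense conjugacy class of a Borel subgroup in its unipotent radical.
Thus Verma modules become simple when $f$ is inverted.
We take for $J$ the injective hull of the sum of these localized modules, one from each isomorphism class.
Every $M(\lambda)$ then embeds in $J$, uniquely up to a scalar.

\subsubsection{Endomorphisms of $J$}
By this uniqueness, an endomorphism $\theta$ of $J$ acts by a scalar on the maps into $J$ from any deformed Verma module.
These scalars define a central element over the fraction field of $S$.
It has no poles, because maps into $J$ separate the elements of $P/sP$ for every $s\in S$ and every module $P$ with a Verma flag.
This gives $Z(\sO_S)=\End(J)$.
Finally, endomorphisms of an injective object commute with specialization, and base change for the center follows.

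\subsubsection{Related ideas}
The quantum coadjoint action, the regular nilpotent orbit and the centrality of the elements $F_i^l$ all occur in Situ's treatment of the Steinberg block \cite[\S3.1, \S3.3]{Situ2}.
Here they are applied directly to Verma modules of arbitrary highest weight.
The principle that a functor which is faithful on the special fiber can become full after deformation is familiar from Rouquier's theory of covers \cite{Rou}.
Functors of Soergel type that are fully faithful on deformed modules with a Verma flag are used by Situ \cite{Situ3} and Losev \cite{Los} to relate $\sO$ to the affine Hecke category; Losev's is given by Whittaker coinvariants.
The functor $\Hom(-,J)$ plays a comparable role below, but we need neither an explicit model for it nor a description of its image.

\subsection{Arrangement of the paper}
Section \ref{sec:prelim} fixes definitions and states the results we quote.
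Section \ref{sec:J} constructs $J$.
Section \ref{sec:center} computes its endomorphisms and proves Theorems \ref{thmB} and \ref{thmA}.

\subsection{Notations and conventions}

\subsubsection{Root data}\label{ss:root}
Choose opposite Borel subgroups $B=TN$ and $B^-=TN^-$ of $G$.
We write $W$ for the Weyl group, $\Lambda\supset\rQ$ for the weight and root lattices, $\Phi^+$ for the positive roots, $\{\alpha_i\}_{i\in\rI}$ for the simple roots, and $\rho$ for half the sum of $\Phi^+$.
For $\beta\in\Phi^+$, let $x_{-\beta}\in\Lie(N^-)$ be a root vector of weight $-\beta$.
Put $e=|\Lambda/\rQ|$, and let $(-,-):\Lambda\times\Lambda\to\frac1e\Z$ be the invariant form used to define the quantum group.

As in \cite{Situ1,Situ2}, the integer $l$ is odd, at least the Coxeter number, prime to $e$, and prime to $3$ if $G$ has a factor of type $G_2$.
We fix a primitive $l$-th root of unity $\zeta_e$ with $\zeta_e^e=\zeta$, and read $\zeta^{(\mu,\nu)}$ as $\zeta_e^{e(\mu,\nu)}$.

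\subsubsection{Rings}
Let $S$ be the completion of $\C[T]$ at $1\in T$, with maximal ideal $\m$, residue field $\C$ and fraction field $\K$.
A character $\mu\in\Lambda$ defines an element $\chi^\mu\in 1+\m$.
As in \cite{Situ1}, we also regard $S$ as the completion of $H^\bullet_{\check T}(\mathrm{pt})$, where $\check T\subset\check G$ is the dual torus.

\subsubsection{Affine flag varieties}
The group $W\ltimes l\Lambda$ acts on $\Lambda$ by $w\bullet\lambda=w(\lambda+\rho)-\rho$.
Let $\Xi$ be its set of orbits, and let $\Xi_{\mathrm{sc}}$ be the set of orbits of $W\ltimes l\rQ$.
The class of $\omega\in\Xi_{\mathrm{sc}}$ in $\Xi$ is written $[\omega]$.
By \cite[\S4]{RW}, the connected components $\Fl^{\omega,\circ}$ of $\Gr^\zeta$ are indexed by $\omega\in\Xi_{\mathrm{sc}}$.
The union of those with a given class $[\omega]$ is a partial affine flag variety $\Fl^\omega$ of $\check G(\C(\!(t^l)\!))$.

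Cohomology has complex coefficients.
The completion $H^\bullet(\Gr^\zeta)^\wedge$ consists of all formal $\C$-linear combinations of Schubert classes.
Similarly, $H^\bullet_{\check T}(\Gr^\zeta)^\wedge_S$ consists of all formal $S$-linear combinations of equivariant Schubert classes.

\subsubsection{Conventions}
The center $Z(\mathcal C)$ of an additive category is the endomorphism ring of its identity functor.
We write $z_M$ for the value of $z\in Z(\mathcal C)$ on an object $M$.
Submodules and morphisms of graded modules always respect the grading.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum groups and their representations}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Quantum groups}
Consider the Drinfeld--Jimbo algebra of $G$, with generators $E_i,F_i,K_\mu$ for $i\in\rI$, $\mu\in\Lambda$.
These elements generate the De Concini--Kac form over $\C[q^{\pm1/e}]$.
Adjoining the divided powers $E_i^{(n)}$ gives the hybrid form.
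Setting $q^{1/e}=\zeta_e$, we obtain $\rQ$-graded algebras and a homomorphism $\fU_\zeta\to U^\hb_\zeta$.

We abbreviate $U=U^\hb_\zeta$.
It has a triangular decomposition
\[
U=U^-\otimes U^0\otimes U^+,
\]
in which $U^-$ is the negative part of $\fU_\zeta$, $U^0$ has the basis $\{K_\mu\}$, and $U^+$ is the positive part of Lusztig's quantum group.
The algebra $U^+$ is generated by the $E_i$ and the $E_i^{(l)}$ \cite{Lus}.

Let $E_\beta,F_\beta\in\fU_\zeta$ be the root vectors for a convex order on $\Phi^+$; for simple roots they are the $E_i,F_i$.
The image of $E_\beta^l$ in $U$ is zero.
By \cite[\S1, \S3]{DCK}, the algebra $U^-$ has no zero divisors, the ordered monomials in the $F_\beta$ form a basis of it, and the elements $E_\beta^l,F_\beta^l,K_\mu^l$ generate a central subalgebra $Z_\Fr\subset\fU_\zeta$.
In particular, $U^-$ is a finite module over the central polynomial subalgebra
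\[
Z^-=\C[F_\beta^l\mid\beta\in\Phi^+].
\]

\subsection{Quantum coadjoint action}\label{ss:coadj}
Since $E_i^l$ is central in $\fU_\zeta$, the commutator with $E_i^{(l)}$ specializes to a derivation $X_i$ of $\fU_\zeta$ \cite[\S3.4]{DCK}.
By construction, for $y\in U^-$ the element $[E_i^{(l)},y]$ of $U$ is the image of $X_i(y)$.
Let $\xi_i$ be the vector field on $G$ given by the conjugation action of $x_{-\alpha_i}$.

\begin{thm}[{\cite[\S\S4--5]{DCKP}}]\label{thm:DCKP}
There is an isomorphism $\Spec Z_\Fr\simeq N^-\times T\times N$ with the following properties.
\begin{enumerate}
\item The equations $E_\beta^l=0$, $K_\mu^l=1$ define the subscheme $N^-\times\{1\}\times\{1\}$.
On it, the $F_\beta^l$ are nonzero multiples of the coordinates $y_\beta$ of $\prod_\beta\exp(y_\beta x_{-\beta})$, the product being taken in a suitable fixed order.
\item The map $\kappa:(n_-,t,n_+)\mapsto n_-t^2n_+^{-1}$ to $G$ is \'etale.
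The derivation $X_i$ preserves $Z_\Fr$, and the resulting vector field is $\kappa^*\xi_i$ times a unit of the form $c_iK_\mu^{l}$, with $c_i\in\C^\times$ and $\mu\in\Lambda$.
\end{enumerate}
\end{thm}

We use (1) to identify $Z^-$ with $\C[N^-]$.
The graded ideals of $Z^-$ are then the ideals stable under conjugation by $T$.
Put
\[
f=\prod_{i\in\rI}F_i^l\ \in Z^-.
\]
Each coordinate $y_{\alpha_i}$ is a group homomorphism $N^-\to\C$, so $f$ is invariant under conjugation by $N^-$.
The open set $\{f\neq0\}$ is the set of regular unipotent elements of $N^-$, and it is a single $B^-$-conjugacy class \cite[\S3]{Ste}.

\subsection{Category $\sO$ and its deformation}

\subsubsection{Module categories}
Let $R$ be $S$, $\C$ or $\K$.
A \emph{weight module} over $R$ is a $\Lambda$-graded $U\otimes R$-module $M=\bigoplus_\nu M_\nu$ in which $K_\mu$ acts on $M_\nu$ by the image in $R$ of $\zeta^{(\mu,\nu)}\chi^\mu$.
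The category $\sO_R$ consists of the finitely generated weight modules that are locally unipotent for $U^+$; that is, each vector is killed by all but finitely many graded pieces of $U^+$.
Their weight spaces are finitely generated over $R$.
We have $\sO=\sO_\C$, and this is the full subcategory of $\sO_S$ formed by the modules killed by $\m$.

The Verma module $M(\lambda)_R=U\otimes_{U^0U^+}R_\lambda$ is free of rank one over $U^-\otimes R$.
We write $M(\lambda)$ for $M(\lambda)_\C=M(\lambda)_S/\m M(\lambda)_S$.
Let $\sO_S^\Delta\subset\sO_S$ be the full subcategory of modules with a finite filtration whose factors are of the form $M(\lambda)_S$.
Their weight spaces are free of finite rank over $S$.
The next lemma is standard.

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item Every object of $\sO_S$ is Noetherian and is a quotient of an object of $\sO_S^\Delta$.
\item The restriction map $Z(\sO_S)\to Z(\sO_S^\Delta)$ is bijective.
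\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $M$ be generated by weight vectors $m_1,\dots,m_r$.
Choose $n$ so that they are killed by the span $U^+_{>n}$ of the graded pieces of height greater than $n$.
If $m_j$ has weight $\lambda_j$, then $M$ is a quotient of
\[
\bigoplus_jU\otimes_{U^0U^+}\big((U^+/U^+_{>n})\otimes S_{\lambda_j}\big).
\]
This module lies in $\sO_S^\Delta$, as one sees by filtering $U^+/U^+_{>n}$ by height.
It is finitely generated over the Noetherian ring $Z^-\otimes S$.

(2) Injectivity follows from (1).
Let $z\in Z(\sO_S^\Delta)$ and $M\in\sO_S$, and choose a surjection $p:P\to M$ with $P\in\sO_S^\Delta$.
By (1), $\ker p$ is the image of a morphism in $\sO_S^\Delta$.
So $z_P$ preserves $\ker p$ and induces an endomorphism $z_M$ of $M$.

Let $g:P'\to M$ be any morphism with $P'\in\sO_S^\Delta$.
Covering $P\times_MP'$ by some $P''\in\sO_S^\Delta$, we get $a:P''\to P$ and a surjection $b:P''\to P'$ with $pa=gb$.
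Then
\[
z_Mgb=pz_Pa=paz_{P''}=gz_{P'}b,
\]
so $z_Mg=gz_{P'}$.
This shows that $z_M$ does not depend on $p$ and is natural in $M$.
\end{proof}

Let $\hO_S$ be the category of weight modules over $S$ that are unions of submodules in $\sO_S$.
It is closed under subquotients and direct sums of weight modules, and is generated by $\sO_S$.
It is thus a Grothendieck category, so each of its objects has an injective hull \cite[Ch.~II]{Gab}.
An element of $Z(\sO_S)$ acts naturally on every object of $\hO_S$, through its action on the submodules in $\sO_S$.
In the same way, $Z(\sO)$ acts on the objects killed by $\m$.

\subsubsection{The map from cohomology to the center}\label{ss:b}
There is a block decomposition $\sO_R=\bigoplus_{\omega\in\Xi_{\mathrm{sc}}}\sO_R^\omega$, with $M(\lambda)_R\in\sO_R^\omega$ for $\lambda\in\omega$ \cite[Prop.~3.7]{Situ1}.
The category $\sO^{[\omega]}$ is the sum of the blocks of $\sO$ with class $[\omega]$.

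\begin{thm}[{\cite[Lem.~3.5 and Thm.~A]{Situ1}}]\label{thm:Situ}
\ 
\begin{enumerate}
\item Every object of $\sO_\K$ is a finite direct sum of Verma modules.
\item The homomorphism of \cite{BBASV} extends to an isomorphism of $S$-algebras
$\bb:H^\bullet_{\check T}(\Gr^\zeta)^\wedge_S\xs Z(\sO_S)$.
It sends the factor of $\Fl^{\omega,\circ}$ onto $Z(\sO_S^\omega)$ for each $\omega\in\Xi_{\mathrm{sc}}$.
\end{enumerate}
\end{thm}

Restriction to the subcategory $\sO\subset\sO_S$ defines the \emph{specialization map} $Z(\sO_S)\to Z(\sO)$.
By naturality, the image of $z$ acts on $P/\m P$ as the reduction of $z_P$.
So this is the base change map of \cite{Situ1,Situ2}, which is defined there by reduction on projective objects of truncated categories.
The map $\overline\bb$ is the one that makes the following square commute:
\begin{equation}\label{eq:square}
\begin{tikzcd}
H^\bullet_{\check T}(\Gr^\zeta)^\wedge_S\arrow[r,"\bb"]\arrow[d,two heads] & Z(\sO_S)\arrow[d]\\
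H^\bullet(\Gr^\zeta)^\wedge\arrow[r,"\overline{\bb}"] & Z(\sO).
\end{tikzcd}
\end{equation}
The left arrow reduces the coefficient of each Schubert class modulo $\m$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The injective hull of the Verma modules}\label{sec:J}
%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we construct an injective object $J\in\hO_S$ into which every $M(\lambda)$ embeds, uniquely up to a scalar.

\subsection{Submodules of Verma modules}

\begin{lem}\label{lem:comm}
On any weight module over $\C$, we have $[E_i^{(l)},y]=c_i\,\xi_i(y)$ for all $y\in Z^-=\C[N^-]$, and $f$ commutes with $U$.
\end{lem}

\begin{proof}
The elements $E_\beta^l$ and $K_\mu^l-1$ act by zero.
Hence an element of $Z_\Fr$ acts in the same way as its restriction to $N^-\times\{1\}\times\{1\}$.
On this subscheme the \'etale map $\kappa$ is the inclusion of $N^-$ in $G$, and $\xi_i$ is tangent to $N^-$.
By Theorem \ref{thm:DCKP}(2), the restriction of $X_i(y)$ is therefore $c_i\,\xi_i(y)$.
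This proves the formula.
Since $\xi_i(f)=0$, the element $f$ commutes with $E_i^{(l)}$.
It commutes with the other generators of $U$ because it is central in $\fU_\zeta$.
\end{proof}

\begin{prop}\label{prop:sub}
Every nonzero submodule $V\subset M(\lambda)$ contains $f^kM(\lambda)$ for some $k\geq0$.
\end{prop}

\begin{proof}
Consider the graded ideal
\[
\fa=\{y\in Z^-\mid yM(\lambda)\subset V\}.
\]
We first check that $\fa\neq0$.
Let $v$ be the highest weight generator of $M(\lambda)$, and choose a nonzero $u\in U^-$ with $uv\in V$.
The element $u$ is integral over $Z^-$.
As $U^-$ has no zero divisors, a monic equation of least degree for $u$ has a nonzero constant term $y$.
Then $y\in U^-u$, so $yM(\lambda)=U^-yv\subset V$.

For $y\in\fa$, the commutator $[E_i^{(l)},y]$ maps $M(\lambda)$ into $V$.
By Lemma \ref{lem:comm}, the ideal $\fa$ is stable under all the $\xi_i$, and hence under conjugation by $N^-$.
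Being graded, it is stable under $T$ as well.
Its zero set is thus a proper closed subset of $N^-$ stable under $B^-$.
Such a subset cannot meet the dense orbit $\{f\neq0\}$.
By the Nullstellensatz, $\fa$ contains a power of $f$.
\end{proof}

\subsection{Localized Verma modules}
The operator $f$ on $M(\lambda)$ is injective, commutes with $U$, and is homogeneous of degree in $l\rQ$.
So the localization
\[
\tM(\lambda)=M(\lambda)[f^{-1}]
\]
is a weight module over $\C$ containing $M(\lambda)$.
It belongs to $\hO_S$, since it is the union of the Verma modules $f^{-k}M(\lambda)$.

\begin{lem}\label{lem:schur}
The space $\Hom(M(\lambda),\tM(\mu))$ is zero unless $\tM(\lambda)\simeq\tM(\mu)$.
In that case it is one-dimensional and spanned by an embedding.
\end{lem}

\begin{proof}
By the universal property of localization, this space is $\Hom(\tM(\lambda),\tM(\mu))$.
A nonzero submodule of $\tM(\lambda)$ meets $M(\lambda)$, so it contains some $f^kM(\lambda)$ by Proposition \ref{prop:sub}.
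If it is stable under $f^{-1}$, it is therefore all of $\tM(\lambda)$.
The kernel and image of a morphism $\tM(\lambda)\to\tM(\mu)$ are stable under $f^{-1}$.
Hence every nonzero such morphism is invertible.

It remains to show that the division algebra $D=\End(\tM(\lambda))$ is $\C$.
We use Dixmier's argument \cite{Dix}.
Evaluation at the highest weight vector of $M(\lambda)$ embeds $D$ in $\tM(\lambda)$, so $D$ has at most countable dimension.
An element $d\in D\setminus\C$ would be transcendental over $\C$, and the uncountably many elements $(d-c)^{-1}$, $c\in\C$, would be linearly independent.
\end{proof}

\subsection{The module $J$}
Let $L$ be the direct sum of one representative from each isomorphism class of the modules $\tM(\lambda)$.
Let $J$ be an injective hull of $L$ in $\hO_S$.
Thus $J$ is injective, and every nonzero submodule of $J$ meets $L$.
Put
\[
\oJ=\{x\in J\mid\m x=0\},
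\]
so that $L\subset\oJ\subset J$.

\begin{prop}\label{prop:J}
\begin{enumerate}
\item Every element of $J$ is killed by a power of $\m$.
\item For every $\lambda$, the space $\Hom(M(\lambda),J)$ is one-dimensional and spanned by an embedding.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $M\subset J$ be a submodule in $\sO_S$, and let $s\in\m$.
Since $M$ is Noetherian, the kernels of the powers of $s$ on $M$ stabilize.
So $s$ is injective on $s^nM$ for large $n$.
As $sL=0$, we get $s^nM\cap L=0$, and hence $s^nM=0$.
The claim follows because $\m$ is finitely generated.

(2) By Lemma \ref{lem:comm}, the kernel of $f$ on $\oJ$ is a submodule.
It meets $L$ trivially, so $f$ is injective on $\oJ$.
Let $\varphi:M(\lambda)\to J$ be nonzero.
Its image lies in $\oJ$ and meets $L$, so $\varphi^{-1}(L)\neq0$.
By Proposition \ref{prop:sub}, for some $k$ we have
\[
f^k\varphi(M(\lambda))\subset L=f^kL.
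\]
Cancelling $f^k$ gives $\varphi(M(\lambda))\subset L$.
Thus $\Hom(M(\lambda),J)=\Hom(M(\lambda),L)$, and we conclude by Lemma \ref{lem:schur} and the definition of $L$.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $P\in\sO_S^\Delta$, and let $I\subset S$ be an ideal.
The morphisms $P/IP\to J$ have zero common kernel.
\end{corollary}

\begin{proof}
Krull's intersection theorem, applied in each weight space, gives $IP=\bigcap_n(I+\m^n)P$.
So we may assume that $S/I$ has finite length.
Since $P$ is free over $S$, the module $P/IP$ then has a finite filtration with factors $P/\m P$, and hence one with factors of the form $M(\lambda)$.
Each of these embeds in $J$.
As $J$ is injective, induction on the length of the filtration shows that $P/IP$ embeds in a finite direct sum of copies of $J$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Center of the category $\sO$}\label{sec:center}
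%%%%%%%%%%%%%%%%%%%%%%%%%

In this section we show that $Z(\sO_S)=\End(J)$ and $Z(\sO)=\End(\oJ)$, and we deduce the main theorem.

\subsection{The deformed center}

\begin{lem}\label{lem:scalar}
Let $\theta\in\End(J)$ and $\lambda\in\Lambda$.
There is $\theta_\lambda\in S$ such that $\theta\varphi=\theta_\lambda\varphi$ for all $\varphi:M(\lambda)_S\to J$.
\end{lem}

\begin{proof}
Consider the $S$-module $H=\Hom(M(\lambda)_S,J)$.
By Proposition \ref{prop:J}, each of its elements is killed by a power of $\m$, and its socle $\Hom(M(\lambda),J)$ is one-dimensional.
So $H$ embeds in the injective hull $E$ of the $S$-module $\C$.
The endomorphism $\varphi\mapsto\theta\varphi$ of $H$ extends to $E$.
Since $S$ is complete, $\End_S(E)=S$ by Matlis duality \cite[Thm.~18.6]{Mat}.
\end{proof}

\begin{thm}\label{thm:end}
The map $Z(\sO_S)\to\End(J)$, $z\mapsto z_J$, is an isomorphism.
\end{thm}

\begin{proof}
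Suppose $z_J=0$.
For $P\in\sO_S^\Delta$ and any $\varphi:P\to J$, we have $\varphi z_P=z_J\varphi=0$.
So $z_P=0$ by Corollary \ref{cor:sep}, and $z=0$ by Lemma \ref{lem:basic}.
To prove surjectivity, fix $\theta\in\End(J)$.

\textit{Step 1. For each $P\in\sO_S^\Delta$ there is $z_P\in\End(P)$ such that}
\begin{equation}\label{eq:zP}
\theta\varphi=\varphi z_P\qquad\text{for all }\varphi:P\to J.
\end{equation}
By Theorem \ref{thm:Situ}(1), the module $P\otimes_S\K$ is a finite sum of Verma modules $M(\lambda_j)_\K$.
Clearing denominators in the inclusions and projections, we find a nonzero $s\in S$ and morphisms
\[
a_j:M(\lambda_j)_S\to P,\qquad b_j:P\to M(\lambda_j)_S,\qquad\text{with}\quad\sum_ja_jb_j=s\cdot\id_P.
\]
Put $u=\sum_j\theta_{\lambda_j}a_jb_j\in\End(P)$.
Applying Lemma \ref{lem:scalar} to the maps $\varphi a_j$, we get
\begin{equation}\label{eq:u}
s\,\theta\varphi=\sum_j\theta\varphi a_jb_j=\varphi u\qquad\text{for all }\varphi:P\to J.
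\end{equation}
If $\varphi$ factors through $P/sP$, the left side of \eqref{eq:u} vanishes.
Corollary \ref{cor:sep} with $I=(s)$ therefore shows that $u(P)\subset sP$.
As $P$ is torsion free over $S$, we can write $u=sz_P$ with $z_P\in\End(P)$.

Now $s:P\to P$ is a monomorphism and $J$ is injective, so any $\varphi:P\to J$ has the form $s\varphi'$.
By \eqref{eq:u},
\[
\theta\varphi=s\,\theta\varphi'=\varphi'u=\varphi z_P.
\]

\textit{Step 2. The maps $z_P$ define a central element with $z_J=\theta$.}
Let $g:P\to P'$ be a morphism in $\sO_S^\Delta$.
For any $\varphi:P'\to J$, equation \eqref{eq:zP} gives
\[
\varphi gz_P=\theta\varphi g=\varphi z_{P'}g.
\]
Hence $gz_P=z_{P'}g$ by Corollary \ref{cor:sep}.
By Lemma \ref{lem:basic}(2), the family $(z_P)$ extends to an element $z\in Z(\sO_S)$.
We have $z_J\varphi=\varphi z_P=\theta\varphi$ for all $P\in\sO_S^\Delta$ and $\varphi:P\to J$.
The images of these maps cover $J$ by Lemma \ref{lem:basic}(1), so $z_J=\theta$.
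\end{proof}

\subsection{Specialization}

\begin{thm}\label{thm:spec}
Specialization and the action on $\oJ$ give isomorphisms
\begin{equation}\label{eq:two}
Z(\sO_S)/\m Z(\sO_S)\xs Z(\sO)\xs\End(\oJ).
\end{equation}
\end{thm}

\begin{proof}
Generators $s_1,\dots,s_r$ of $\m$ give an exact sequence
\[
0\longrightarrow\oJ\longrightarrow J\xrightarrow{(s_1,\dots,s_r)}J^{\oplus r}.
\]
Applying the exact functor $\Hom(-,J)$, we obtain
\[
\End(J)/\m\End(J)\xs\Hom(\oJ,J)=\End(\oJ).
\]
Together with Theorem \ref{thm:end}, this says that the composition of the two maps in \eqref{eq:two} is bijective.
It is therefore enough to show that the second map is injective.

Suppose $z\in Z(\sO)$ acts by zero on $\oJ$, and let $P\in\sO_S^\Delta$.
Every $\varphi:P/\m P\to J$ lands in $\oJ$, so $\varphi z_{P/\m P}=0$.
Corollary \ref{cor:sep} with $I=\m$ gives $z_{P/\m P}=0$.
Every object of $\sO$ is a quotient of some $P/\m P$, so $z=0$.
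\end{proof}

\subsection{Center and cohomology}

\begin{thm}\label{thm:main}
The map $\overline\bb:H^\bullet(\Gr^\zeta)^\wedge\to Z(\sO)$ is an isomorphism of algebras.
For every $\omega\in\Xi_{\mathrm{sc}}$ it restricts to isomorphisms
\[
H^\bullet(\Fl^{\omega,\circ})^\wedge\xs Z(\sO^\omega),\qquad H^\bullet(\Fl^\omega)^\wedge\xs Z(\sO^{[\omega]}).
\]
\end{thm}

\begin{proof}
The $S$-module $H^\bullet_{\check T}(\Gr^\zeta)^\wedge_S$ is a product of copies of $S$, and $\m$ is finitely generated.
So the left arrow of \eqref{eq:square} is surjective with kernel $\m\cdot H^\bullet_{\check T}(\Gr^\zeta)^\wedge_S$.
By Theorem \ref{thm:spec}, the right arrow is surjective with kernel $\m Z(\sO_S)$.
Since $\bb$ is an $S$-linear isomorphism, $\overline\bb$ is bijective.

By Theorem \ref{thm:Situ}(2), the map $\bb$ sends the idempotent of $\Fl^{\omega,\circ}$ to the projector onto $\sO_S^\omega$, which specializes to the projector onto $\sO^\omega$.
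This gives the first restriction.
The second is the product of the first over all elements of $\Xi_{\mathrm{sc}}$ with class $[\omega]$.
\end{proof}

\begin{thebibliography}{BBSV}

\bibitem[ABG]{ABG}
S.~Arkhipov, R.~Bezrukavnikov and V.~Ginzburg,
\emph{Quantum groups, the loop Grassmannian, and the Springer resolution},
J. Amer. Math. Soc. \textbf{17} (2004), 595--678.

\bibitem[BBSV]{BBASV}
R.~Bezrukavnikov, P.~Boixeda Alvarez, P.~Shan and E.~Vasserot,
\emph{A geometric realization of the center of the small quantum group},
arXiv:2205.05951.

\bibitem[DK]{DCK}
C.~De Concini and V.~G.~Kac,
\emph{Representations of quantum groups at roots of $1$},
in: Operator algebras, unitary representations, enveloping algebras, and invariant theory (Paris, 1989),
Progr. Math. \textbf{92}, Birkh\"auser, 1990, 471--506.

\bibitem[DKP]{DCKP}
C.~De Concini, V.~G.~Kac and C.~Procesi,
\emph{Quantum coadjoint action},
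J. Amer. Math. Soc. \textbf{5} (1992), 151--189.

\bibitem[Dix]{Dix}
J.~Dixmier,
\emph{Repr\'esentations irr\'eductibles des alg\`ebres de Lie nilpotentes},
An. Acad. Brasil. Ci. \textbf{35} (1963), 491--519.

\bibitem[Fie]{Fie}
P.~Fiebig,
\emph{Centers and translation functors for the category $\sO$ over Kac--Moody algebras},
Math. Z. \textbf{243} (2003), 689--717.

\bibitem[Gab]{Gab}
P.~Gabriel,
\emph{Des cat\'egories ab\'eliennes},
Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[Gai]{Gai}
D.~Gaitsgory,
\emph{A conjectural extension of the Kazhdan--Lusztig equivalence},
Publ. Res. Inst. Math. Sci. \textbf{57} (2021), 1227--1376.

\bibitem[Gin]{Gin}
V.~Ginzburg,
\emph{Perverse sheaves on a loop group and Langlands' duality},
arXiv:alg-geom/9511007.

\bibitem[Los]{Los}
I.~Losev,
\emph{Quantum category $\sO$ vs affine Hecke category},
arXiv:2310.03153.

\bibitem[Lus]{Lus}
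G.~Lusztig,
\emph{Quantum groups at roots of $1$},
Geom. Dedicata \textbf{35} (1990), 89--113.

\bibitem[Mat]{Mat}
H.~Matsumura,
\emph{Commutative ring theory},
Cambridge Stud. Adv. Math. \textbf{8}, Cambridge Univ. Press, 1986.

\bibitem[MR]{MR}
C.~Mautner and S.~Riche,
\emph{Exotic tilting sheaves, parity sheaves on affine Grassmannians, and the Mirkovi\'c--Vilonen conjecture},
J. Eur. Math. Soc. \textbf{20} (2018), 2259--2332.

\bibitem[RW]{RW}
S.~Riche and G.~Williamson,
\emph{Smith--Treumann theory and the linkage principle},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{136} (2022), 225--292.

\bibitem[Rou]{Rou}
R.~Rouquier,
\emph{$q$-Schur algebras and complex reflection groups},
Mosc. Math. J. \textbf{8} (2008), 119--158.

\bibitem[Si1]{Situ1}
Q.~Situ,
\emph{On the category $\sO$ of a hybrid quantum group},
arXiv:2211.03130.

\bibitem[Si2]{Situ2}
Q.~Situ,
\emph{Center of the category $\sO$ for a hybrid quantum group},
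arXiv:2211.03139.

\bibitem[Si3]{Situ3}
Q.~Situ,
\emph{Category $\sO$ for hybrid quantum groups and non-commutative Springer resolutions},
arXiv:2308.07028.

\bibitem[Soe]{Soe}
W.~Soergel,
\emph{Kategorie $\sO$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe},
J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

\bibitem[Ste]{Ste}
R.~Steinberg,
\emph{Regular elements of semisimple algebraic groups},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{25} (1965), 49--80.

\end{thebibliography}

\end{document}
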